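\documentclass[aip,cha,reprint,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\begin{document}

\title{Exact basin boundaries of the directed Wada cascade}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A map that commutes with a dilation can have one attractor at every scale. Haerter, Viana, Sanjuán and Caldas proposed that the basin boundaries of such a ladder are nested toward the origin. For their matryoshka map they gave a computer-assisted argument on the stable manifolds of certain saddles, and assumed that these manifolds are dense in the boundaries. We prove that assumption and determine the boundaries completely. The boundary of the basin of a shell is the union of the stable manifolds of the saddles of that shell and of all outer shells. The proof needs no computer. It covers an explicit interval of parameters that includes the original value, and strongly coupled networks of any size, including the original globally coupled one. In the plane each boundary has Hausdorff dimension one, although the boundary of the union of the basins has dimension at least $8/7$. The difference is made of orbits that fall into the origin and lie on the boundary of no single basin. At one end of the interval every attractor is a periodic orbit, so the cascade does not require chaos.
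\end{abstract}

\maketitle

\begin{quotation}
When infinitely many attractors are scaled copies of one another, their basins form a pattern of filaments that looks fractal everywhere. We show that for the matryoshka map this pattern has a simple exact description. An orbit can settle on an attractor, approach a saddle, or fall through all the scales. Orbits of the second kind form the basin boundaries, and the saddle they approach tells exactly which basins they border. Orbits of the third kind form a fractal. The directed nesting of the boundaries follows at every boundary point, for one map and for arbitrarily many coupled copies.
\end{quotation}

\section{Introduction}
\label{sec:intro}

A system has discrete scale invariance if its equations are preserved by a dilation of fixed ratio $S>1$ \cite{sornette}. An attractor $A_0$ then comes with copies $A_k=S^{-k}A_0$, $k\in\mathbb Z$, one in each shell, a situation known as matryoshka multistability \cite{karimov}. Predicting the final shell requires knowing how the basins $B_k$ meet.

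Haerter, Viana, Sanjuán and Caldas \cite{haerter} showed that a trapping ball smaller than an attractor prevents any point from bordering all the basins. This rules out the Wada property \cite{kennedy} in its strongest form. In its place they proposed the directed Wada cascade, $\partial B_k\subsetneq\partial B_{k+1}$ for all $k$. For one planar map at one parameter value, they certified by interval arithmetic a heteroclinic crossing between saddles $\Lambda_k$ of consecutive shells, and deduced the nesting for the points of $\overline{W^s(\Lambda_k)}$. That this set is all of $\partial B_k$ was left as an assumption, and in their other examples the nesting is numerical. To our knowledge the full cascade has not been proved for any of these systems.

The classical tools do not apply directly. A basin boundary is a union of stable manifolds when all its orbits converge to hyperbolic fixed points or cycles and a transversality condition holds \cite{chiang,dias}, but such global control is what is missing here. It has been obtained for H\'enon maps of small Jacobian with one sink and one saddle \cite{hayes}, and Wada lakes have been constructed for other H\'enon maps \cite{hubbard}. Basin cells \cite{nusse} give the density of a stable manifold in a boundary, but they are built from homoclinic intersections, and the saddles considered here turn out to have none.

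We classify the fate of every orbit of the map of Ref.~\onlinecite{haerter}, and obtain an exact formula for each boundary. It proves the assumption, replaces the bound on the reach of a point by an equality, and holds for an interval of parameters and in arbitrarily high dimension. It also shows that no single boundary is fractal in the sense of Hausdorff dimension, and identifies a set that is.

The map, its saddles, the trapping squares and the network model are due to Ref.~\onlinecite{haerter}. The use of an unstable manifold that visits many basins comes from Kennedy and Yorke \cite{kennedy}, and our rectangle argument is an instance of the stretching along paths of Papini and Zanolin \cite{papini}. Comparing upper and lower limits is a standard device for difference equations. What we add is the global classification and the description of the boundaries that results from it.

Section~\ref{sec:glance} states the result. Section~\ref{sec:mech} proves it for one map, and Sec.~\ref{sec:class} for a class of networks. Section~\ref{sec:examples} discusses three cases, and Sec.~\ref{sec:disc} lists what remains open. The few numerical inequalities that we use are verified in the Appendix.

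\section{The boundaries at a glance}
\label{sec:glance}

The matryoshka map is
\begin{subequations}\label{eq:map}
\begin{align}
F(x,y)&=\bigl(y,\,-bx+g(y)\bigr),\\
g(y)&=y\,[\alpha+\beta\cos(\omega\ln|y|)],\qquad g(0)=0 .
\end{align}
\end{subequations}
Throughout the paper
\begin{equation}
\alpha=-\tfrac12,\quad b=\tfrac1{10},\quad \omega=\pi,\quad 0.8\le\beta\le1.08 .
\label{eq:par}
\end{equation}
Reference~\onlinecite{haerter} treats $\beta=1.08$. The map is an odd homeomorphism and commutes with the dilation by $S=e^2$. Its saddles of interest are the period-two orbits $\Lambda_k=\{\pm S^{-k}(-\sigma,\sigma)\}$, where
\begin{equation}
\sigma=\exp\Bigl[\frac1\pi\arccos\Bigl(-\frac{0.6}{\beta}\Bigr)\Bigr].
\end{equation}
Larger $k$ means a deeper shell. Our shell $k$ is shell $k-2$ of Ref.~\onlinecite{haerter}. We use the sup norm.

We also consider $N$ coupled copies, with $x,y\in\mathbb R^N$ and $g$ acting on each component,
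\begin{equation}
F(x,y)=\bigl(Cy,\;C[-bx+g(y)]\bigr).
\label{eq:net}
\end{equation}
Here $C$ is any invertible matrix with non-negative entries, unit row sums and
\begin{equation}
\tau\equiv\frac12\max_{i,j}\sum_l|C_{il}-C_{jl}|\le0.24 .
\label{eq:tau}
\end{equation}
The phase space has dimension $d=2N$, and $N=1$ is the single map. We identify the plane of Eq.~(\ref{eq:map}) with the invariant plane on which all copies are equal.

The attractor $A_k$ of shell $k$ is the largest invariant subset of an explicit trapping region in this plane, given in Sec.~\ref{sec:trap}. Its basin $B_k$ is the set of points whose orbits approach $A_k$. Section~\ref{sec:orig} shows that the nesting would be false for any smaller choice of basin. Let $Z$ be the set of points whose orbits converge to the origin.

Our main result is that, under conditions (\ref{eq:par}) and (\ref{eq:tau}), the following statements hold.
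\begin{enumerate}
\item[(i)] Exhaustion. The basins are open, and $\mathbb R^d$ is the disjoint union of the $B_k$, the $W^s(\Lambda_k)$ and $Z$.
\item[(ii)] Boundary formula. For every $k$,
\begin{equation}
\partial B_k=\overline{W^s(\Lambda_k)}=\bigcup_{j\le k}W^s(\Lambda_j).
\label{eq:main}
\end{equation}
\item[(iii)] Dimension. Each $\partial B_k$ has Hausdorff dimension $d-1$.
\item[(iv)] Fractal part. For $N=1$, the set $\Sigma=Z\cap\overline{\bigcup_kB_k}$ has Hausdorff dimension at least $8/7$.
\end{enumerate}
The first equality in Eq.~(\ref{eq:main}) is the assumption of Ref.~\onlinecite{haerter}. The second gives the directed cascade and says what is added at each level,
\begin{equation}
\partial B_{k+1}=\partial B_k\sqcup W^s(\Lambda_{k+1}).
\end{equation}
A point $\mathbf x$ on the boundary of some basin thus lies on $\partial B_k$ if and only if $k\ge m(\mathbf x)$, where its reach is exactly
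\begin{equation}
m(\mathbf x)=\log_S\frac{\sigma}{\lim_{n\to\infty}\|F^n\mathbf x\|}.
\end{equation}
The points of $\Sigma$ behave differently. They lie on no $\partial B_k$, yet each of their neighbourhoods meets infinitely many basins.

\section{Mechanism of the nesting}
\label{sec:mech}

In this section $N=1$. The substitution $(x_n,y_n)\to(-1)^n(-x_n,y_n)$ turns orbits of $F$ into orbits of
\begin{equation}
f(x,y)=(y,y'),\qquad y'=h(y)-0.1\,x,
\label{eq:f}
\end{equation}
with $h(y)=-g(y)=y[\frac12-\beta\cos(\pi\ln|y|)]$. All the sets in (i)--(iv) are symmetric under $\mathbf x\to-\mathbf x$, so the substitution only reflects them in the $y$ axis. We work with $f$ and keep their names. Now $\Lambda_k$ consists of the two fixed points $\pm z_k$, with $z_k=S^{-k}(\sigma,\sigma)$.

The proof uses three constants,
\begin{equation}
(p,q,w)=\begin{cases}(2.32,\,4.25,\,4.20),&\beta\le1.02,\\ (2.11,\,4.40,\,4.32),&\beta>1.02,\end{cases}
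\end{equation}
and five properties of $h$, which are checked in the Appendix.
\begin{enumerate}
\item[(a)] The function $h$ is Lipschitz with constant $4.061$. On $[1.7,5.2]$ it is positive, increases up to a maximum $h_{\max}<4.62$ located in $(2.8,3.4)$, and then decreases.
\item[(b)] For $0<\rho\le1.7$, the function $M(\rho)=\max_{|y|\le\rho}|h(y)|$ satisfies $M(\rho)\le\max(0.626,\,0.61\rho)$.
\item[(c)] On $[1,S]$, the function $h(y)-1.1y$ vanishes at $\sigma$ and $\sigma'=S/\sigma$, is positive between them and is negative elsewhere. Moreover $1.94<\sigma<p<\sigma'$ and $h'(\sigma)>1.1$.
\item[(d)] The following inequalities hold:
\begin{align*}
h(2.2)&<2.99, & h(2.8)&<q+0.19,\\
h_{\max}&<q+0.22, & h(3.4)&<w+0.19,\\
h(q)&>p+0.34, & h(p),\,h(w)&>p+0.1q .
\end{align*}
\item[(e)] We have $h(1)<0$, $h(1.8)>1.29$, $h(3)>3.77$, $h(3.4)>3.77$ and $h(5)<1.16$.
\end{enumerate}
The multipliers at $z_0$ solve $\lambda^2-h'(\sigma)\lambda+0.1=0$. By (a) and (c) they satisfy $0<\lambda_-<1<\lambda_+<4.061$, so $z_0$ is a hyperbolic saddle with unstable direction $(1,\lambda_+)$.

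\subsection{Trapping regions}
\label{sec:trap}

Let $Q_k$ be the open square $\|\mathbf x\|<1.7\,S^{-k}$. By (b), $M(1.7)+0.17<1.7$, so $f(Q_k)\subset Q_k$. In particular every forward orbit is bounded.

To enclose the attractor we use the compact sets
\begin{align}
D&=\{(x,y)\in[1.92,5.2]^2:\ y\le h(x)-0.19\},\\
T&=\{(x,y)\in D:\ x\le q,\ p\le y\le q\}.
\end{align}
Both contain $(3,3)$. We claim that
\begin{equation}
y'<q\ \text{ on } D,\qquad y'>p\ \text{ on } T .
\label{eq:bounds}
\end{equation}
Both bounds follow from (a) and (d). On $D$, if $x\ge2.2$ then $y'\le h_{\max}-0.22<q$. If $x\le2.2$ then $y\le h(2.2)-0.19<2.8$, so $y'<h(2.8)-0.19<q$. On $T$, if $x\le3.4$ then $y'\ge\min\{h(p),h(q)\}-0.34>p$. If $x\ge3.4$ then $y\le h(3.4)-0.19<w$, so $y'\ge\min\{h(p),h(w)\}-0.1q>p$.

On $T$ we also have $y'\le h(y)-0.192$. By compactness there is $\eta_*>0$ such that
\begin{equation}
(x,y)\in T,\ \ |\eta|\le\eta_*\ \Longrightarrow\ (y,y'+\eta)\in T .
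\label{eq:robust}
\end{equation}
Thus $T$ is trapping, even under small errors, and the strict inequalities give $f^2(T)\subset\operatorname{int}T$. We set
\begin{equation}
A=\bigcap_{n\ge0}f^n(T),\qquad A_k=S^{-k}\bigl(A\cup(-A)\bigr).
\end{equation}
The set $A$ is nonempty, compact and invariant, lies in $\operatorname{int}T$, and attracts all of $T$. Hence $B_k$ is the set of points whose orbits enter $\pm S^{-k}\operatorname{int}T$, and it is open. Since $1.7<\sigma<p<q<1.7S$, the sets $A_k$ and $\Lambda_k$ are disjoint and lie in $Q_{k-1}\setminus\overline{Q_k}$.

\subsection{The fate of every orbit}
\label{sec:fate}

We allow a vanishing error, which will be needed for the networks. Let $(v_n)$ be a bounded real sequence with
\begin{equation}
v_{n+1}=h(v_n)-0.1\,v_{n-1}+\eta_n,\qquad\eta_n\to0 .
\label{eq:pseudo}
\end{equation}
We show that $v_n\to0$, or else there are an integer $k$ and a sign such that either $v_n\to\pm S^{-k}\sigma$ or $(v_{n-1},v_n)\in\pm S^{-k}T$ for all large $n$. The case $\eta_n=0$ is statement (i). The proof has four steps.

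The first step selects the shell. Suppose that $\ell=\limsup|v_n|>0$, and rescale by a power of $S$ so that $1.7<\ell\le1.7S$. Equation~(\ref{eq:pseudo}) gives $0.9\,\ell\le M(\ell)$. By (b) and $M(S\rho)=SM(\rho)$, we have $M(\rho)<0.9\rho$ on $[0.7S,1.7S]$. Therefore $\ell<0.7S<5.2$. After discarding finitely many terms, $|v_n|<5.2$ and $|\eta_n|<0.002$ for all $n$.

The second step fixes the sign. If $|v_n|\le1.7$, then
\begin{equation*}
|v_{n+1}|\le M(1.7)+0.522<1.7 .
\end{equation*}
This would persist forever, contradicting $\ell>1.7$. So $|v_n|>1.7$ for all large $n$. If $v_n>1.7$, then $h(v_n)>0$ by (a), so $v_{n+1}>-0.522$ and hence $v_{n+1}>1.7$. By oddness we may assume that $1.7<v_n<5.2$ for all $n$.

The third step compares limits. Let $\mu=\liminf v_n$. In
\begin{equation*}
h(v_n)=v_{n+1}+0.1\,v_{n-1}-\eta_n
\end{equation*}
pass to subsequences along which $v_n\to\mu$ and $v_n\to\ell$. This gives $h(\mu)\ge1.1\mu$ and $h(\ell)\le1.1\ell$. By (c), $\mu\ge\sigma$, and either $\ell\le\sigma$ or $\ell\ge\sigma'$. In the first case $v_n\to\sigma$.

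The last step treats $\ell\ge\sigma'$. For large $n$ we have $v_{n-1}>1.92$, so $v_{n+1}\le h(v_n)-0.19$. The pairs $(v_{n-1},v_n)$ therefore eventually lie in $D$. By Eq.~(\ref{eq:bounds}), the compactness of $D$ and $\eta_n\to0$, eventually $v_n\le q$. Since $\ell>p$, there are arbitrarily large $n$ with $v_n\ge p$, and for these $(v_{n-1},v_n)\in T$. Once the errors stay below $\eta_*$, Eq.~(\ref{eq:robust}) keeps the sequence in $T$.

\subsection{Stretching from shell to shell}
\label{sec:stretch}

A crossing of a rectangle is an arc inside it that joins its bottom and top edges. An arc contains a crossing whenever its $x$ coordinate stays within the range of the rectangle and its $y$ coordinate covers the range of the rectangle. Consider
\begin{align*}
R&=[1,5]\times[1,1.8],\\
R_1&=[7,13.5]\times[1,3],\qquad R_2=[7,13.5]\times[3.4,5].
\end{align*}
We follow their edges with (e).

The map $Sf$ sends $R$ into the strip $S\le x\le1.8S$, which lies within $7\le x\le13.5$. The bottom edge goes below height $0$, and the top edge goes above height $S(1.29-0.5)>5$. So the image under $Sf$ of a crossing of $R$ contains a crossing of $R_1$ and a crossing of $R_2$.

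The map $f$ sends $R_1$ into the strip $1\le x\le3$. The bottom edge goes below height $0$. The top edge goes to points $(3,y')$ with $2.42<y'\le h(3)-0.7<3.92$, which belong to $T$. On all of $R_1$ we have $|y'|\le M(3)+1.35<6$. So the image of a crossing of $R_1$ lies in $Q_{-1}$, meets $T$, and contains a crossing of $R$ with $x\le3$.

Finally, $f$ sends $R_2$ into the strip $3.4\le x\le5$. The bottom edge goes above height $2.42$ and the top edge below height $0.46$. So the image of a crossing of $R_2$ contains a crossing of $R$ with $x\ge3.4$.

In particular every crossing of $R$ meets $B_1$, and its second image contains a crossing of $S^{-1}R$. It remains to connect the saddle to this chain and to its own attractor. Both connections follow from the identity
\begin{equation}
y'-y=[h(y)-1.1y]+0.1\,(y-x).
\label{eq:mono}
\end{equation}

Near $z_0$, the outward branch of $W^u(z_0)$ lies in $\sigma<x<y$. By Eq.~(\ref{eq:mono}) and (c), the coordinate $y_n$ of an orbit on this branch increases as long as it is below $p$. It cannot stay below $p$, because $h(y)=1.1y$ has no root in $(\sigma,p]$. Let $n$ be the first index with $y_n\ge p$. All earlier values lie in $(\sigma,p)$, so $(y_{n-2},y_{n-1})\in D$. Then $y_n<q$ by Eq.~(\ref{eq:bounds}), and $(y_{n-1},y_n)\in T$. The outward branch therefore lies in $B_0$.

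A short initial arc $\Gamma$ of the inward branch, with $z_0$ as an endpoint, lies in the triangle $V=\{1\le y\le x\le\sigma\}$. On $V$ we have $y'\le y$, so the image of a point of $V$ has $1\le x\le\sigma$, and it is in $V$ unless $y'<1$. Only $z_0$ stays in $V$ forever, because $h(y)=1.1y$ has no root in $[1,\sigma)$. Take the first $n$ with $f^n(\Gamma)\not\subset V$. This arc lies in $1\le x\le\sigma$ and runs from height $\sigma>1.8$ to a height below $1$, so it contains a crossing of $R$. By the second step of Sec.~\ref{sec:fate}, an orbit that leaves $V$ never returns to $\Lambda_0$, so neither branch has a homoclinic point.

Now apply the chain $R\to S^{-1}R_1\to S^{-1}R\to\cdots$ to this crossing. For every $k\ge1$, the manifold $W^u(z_0)$ contains the image of a crossing of $S^{-k}R_1$. This image lies in $Q_{k-1}$, meets $B_k$, and contains a crossing of $S^{-k}R$, which meets $B_{k+1}$. By scaling we obtain the following.
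\begin{enumerate}
\item[($*$)] The manifold $W^u(z_j)$ meets $B_j$. For each $k>j$ it contains a compact arc that lies in $Q_{k-1}$ and meets both $B_k$ and $B_{k+1}$.
\end{enumerate}

\subsection{The boundary formula}
\label{sec:formula}

A point of $\partial B_k$ lies in no basin, since the basins are open and disjoint. Its orbit cannot enter $Q_k$, since a whole neighbourhood would then be trapped away from $A_k$, as observed in Ref.~\onlinecite{haerter}. This excludes $Z$ and all $W^s(\Lambda_j)$ with $j>k$. By (i),
\begin{equation}
\partial B_k\subset\bigcup_{j\le k}W^s(\Lambda_j),\qquad
\partial B_k\cap Q_{k-1}\subset W^s(\Lambda_k).
\label{eq:upper}
\end{equation}
The second inclusion holds because no orbit in $Q_{k-1}$ can approach $\Lambda_j$ with $j<k$.

Conversely, let $\mathbf x\in W^s(z_j)$ with $j\le k$, and let $U$ be a neighbourhood of $\mathbf x$. Every compact arc of $W^u(z_j)$ is a uniform limit of arcs contained in forward images of $U$. This is the topological part of the lambda lemma \cite{palis}. We recall the proof because $f$ is not smooth on $y=0$.

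By the Hartman--Grobman theorem \cite{katok}, near the hyperbolic point $z_j$ there are continuous coordinates in which $f$ is $(s,u)\mapsto(Ls,\lambda_+u)$, with $L$ a linear contraction. Since $f$ is a homeomorphism, some image of $U$ is a neighbourhood of a point $(s,0)$. For a fixed small $\delta$ and large $n$, it contains the arc $\{(s,\lambda_+^{-n}u):|u|\le\delta\}$. The $n$th image of this arc is $\{(L^ns,u):|u|\le\delta\}$, which converges uniformly to a local unstable manifold. A fixed number of further iterations covers any compact arc of $W^u(z_j)$.

The basins are open and invariant under $f^{\pm1}$, so ($*$) implies that $U$ meets $B_k$. Since $\mathbf x\notin B_k$, we have $\mathbf x\in\partial B_k$. The same holds for $-z_j$ by symmetry, and so $\partial B_k=\bigcup_{j\le k}W^s(\Lambda_j)$.

If $j<k$, an arc close enough to the one in ($*$) still lies in $Q_{k-1}$ and meets $B_k$ and $B_{k+1}$. Being connected, it contains a point of $\partial B_k$, which is in $W^s(\Lambda_k)$ by Eq.~(\ref{eq:upper}). Hence $U$ meets $W^s(\Lambda_k)$. This manifold is thus dense in the closed set $\partial B_k$, which completes the proof of (ii).

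By (a), both $f$ and $f^{-1}(x,y)=(10[h(x)-y],x)$ are Lipschitz. Equation~(\ref{eq:main}) then writes $\partial B_k$ as a countable union of bi-Lipschitz images of smooth local stable manifolds. This proves (iii).

\subsection{The fractal part}

Let $P=Sf^2$. By Sec.~\ref{sec:stretch}, the image under $P$ of a crossing of $R$ contains two crossings of $R$, one with $x\le3$ and one with $x\ge3.4$. Label these two parts of $R$ by $0$ and $1$.

Fix $x_0\in[1,5]$ and let $I=\{x_0\}\times[1,1.8]$. For every binary sequence $a=(a_1,a_2,\dots)$, induction gives nested closed segments $I\supset I_1\supset I_2\supset\cdots$ such that $P^n(I_n)$ is a crossing of $R$ in part $a_n$. That crossing meets $B_1$, so $I_n$ contains a point of $B_{n+1}$. Let $\mathbf x_a$ be an accumulation point of these points. It belongs to every $I_n$, so $f^{2n}(\mathbf x_a)\in S^{-n}R$ for all $n$. Hence $\mathbf x_a\in\Sigma$.

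By (a), $f$ has Lipschitz constant at most $4.161$, and $f^2$ at most $4.061\times4.161+0.1<17$. That of $P$ is less than $17S<2^7$. If $a$ and $a'$ first differ in position $n$, the points $P^n\mathbf x_a$ and $P^n\mathbf x_{a'}$ are at least $0.4$ apart, so
\begin{equation}
\|\mathbf x_a-\mathbf x_{a'}\|\ge0.4\times2^{-7n}.
\end{equation}
The map $\mathbf x_a\mapsto\sum_na_n2^{-n}$ is therefore well defined, H\"older continuous with exponent $1/7$, and onto $[0,1]$. Thus $\dim_H(\Sigma\cap I)\ge1/7$ for every $x_0\in[1,5]$.

Marstrand's slicing inequality states that a planar set $E$ meets almost every vertical line in a set of dimension at most $\max(0,\dim_HE-1)$ \cite{falconer}. It follows that $\dim_H\Sigma\ge8/7$, which is (iv).

\section{A class of coupled maps}
\label{sec:class}

We now prove (i)--(iii) for the network (\ref{eq:net}). After the same substitution it becomes $f(x,y)=(Cy,\,C[h(y)-0.1x])$. This is a bi-Lipschitz homeomorphism because $C$ is invertible. Averaging does not increase the sup norm, so the cubes $Q_k$ are trapping \cite{haerter} and all forward orbits are bounded.

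Every orbit synchronizes. Write $\operatorname{osc}v=\max_iv_i-\min_iv_i$. The number $\tau$ in Eq.~(\ref{eq:tau}) is the Dobrushin coefficient of $C$, and $\operatorname{osc}(Cv)\le\tau\operatorname{osc}v$ for every $v$ \cite{seneta}. For $\Delta_n=\max(\operatorname{osc}x_n,\operatorname{osc}y_n)$, property (a) gives
\begin{equation}
\Delta_{n+1}\le4.161\,\tau\,\Delta_n\le0.999\,\Delta_n .
\label{eq:sync}
\end{equation}

Let $v_n$ be the first component of $y_n$. Since $y_{n+1}=Ch(y_n)-0.1\,C^2y_{n-1}$, this sequence satisfies Eq.~(\ref{eq:pseudo}) with $|\eta_n|\le4.161\,\Delta_{n-1}$. Moreover, the state at time $n$ is within $\Delta_{n-1}$ of the synchronous point $(v_{n-1},v_n)$. By Sec.~\ref{sec:fate}, the orbit converges to the origin, converges to some $\pm z_k$, or has its limit set in some $\pm S^{-k}T$. In the last case the limit set is invariant and so lies in $A_k$.

The basins remain open. For a point of $B_0$, choose $n$ so large that $(v_{n-1},v_n)\in\pm\operatorname{int}T$ and $4.161\,\Delta_{n-1}<\eta_*$. These conditions also hold for nearby initial points. By Eqs.~(\ref{eq:robust}) and (\ref{eq:sync}), their sequences stay in $\pm T$, so they belong to $B_0$. This proves (i).

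The multipliers at $z_k$ are the products $c\lambda_\pm$, where $c$ runs over the eigenvalues of $C$. One eigenvalue is $1$. The others are those of the map induced by $C$ on vectors modulo constants, where $\operatorname{osc}$ is a norm, so they have modulus at most $\tau$. Since $\tau\lambda_+<1$, the saddle is hyperbolic with a single unstable direction. Its unstable manifold is the planar one, so ($*$) holds, and its local stable manifold has dimension $d-1$. Section~\ref{sec:formula} used only these facts, statement (i) and the trapping cubes. It therefore proves (ii) and (iii) for the network as well.

\section{Examples}
\label{sec:examples}

\subsection{The original matryoshka map}
\label{sec:orig}

For $\beta=1.08$ and $N=1$, Ref.~\onlinecite{haerter} finds one chaotic attractor per shell, and assumes on numerical grounds that its basin contains a whole trapping region. By (i), any limit set other than the origin and the saddles lies in some $A_k$. We do not prove that $A_k$ is transitive or chaotic, and our result does not depend on its internal dynamics.

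Taking the whole basin of the shell is in fact forced. By (a), $T$ is the region between two graphs over an interval, so it is connected, and so is the increasing union $\bigcup_nf^{-n}(T)$. Hence $B_0$ has two components, which $F$ exchanges. Suppose that $B'\subsetneq B_0$ is nonempty and $F$-invariant, for instance the basin of a smaller attractor. It meets both components, so one of them contains a point of $\partial B'$. This point is interior to $B_0$, and cannot lie on the boundary of $S^{-1}B'\subset B_1$. So $B_0$ is the only basin inside the shell for which the nesting can hold at every boundary point.

Statement (ii) confirms that every point of $\partial B_k$ borders at least three basins, in agreement with the Wada tests reported in Ref.~\onlinecite{haerter}. Statements (iii) and (iv) refine the description of the basins as fractal. Each $\partial B_k$ is a countable union of rectifiable arcs. The set $\partial(\bigcup_kB_k)=\Sigma\cup\bigcup_k\partial B_k$ has dimension at least $8/7$, and the excess comes entirely from $\Sigma$.

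\subsection{A cascade without chaos}

For $\beta=0.8$ the attractors can be identified. Let $\mu\ge2.32$ and $\ell$ be the smallest and largest values of $y$ on $A$. By invariance, every value of $y$ on $A$ has the form $h(v)-0.1v'$ with $v,v'\in[\mu,\ell]$. The Appendix gives $h_{\max}<3.84$, so $\ell<3.61$.

On $[2.32,3]$ we have $-\cos(\pi\ln v)>0.875$, so $h(v)-v>0.2v>0.1\ell$. Such a $v$ produces a value larger than $v$, and cannot produce the minimum $\mu$. Hence
\begin{equation*}
\mu\ge\min\{h(3),h(3.61)\}-0.361>3.2,
\end{equation*}
and then $\ell<3.52$. On $[3.2,3.52]$ we have $|h'|<0.85$. Therefore $\ell-\mu\le(0.85+0.1)(\ell-\mu)$, and $A$ is the single point $(\sigma',\sigma')$.

Each $A_k$ is thus one attracting period-two orbit of $F$, and every orbit converges to the origin or to an orbit of period two. The cascade and the fractal set $\Sigma$ are nevertheless present.

\subsection{Global coupling}

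For $C_{ij}=(1-\varepsilon)\delta_{ij}+\varepsilon/N$ and $N\ge2$ we have $\tau=1-\varepsilon$. Statements (i)--(iii) hold for every $N$ and all $0.76\le\varepsilon<1$. This includes $\varepsilon=0.8$, for which Ref.~\onlinecite{haerter} reports simulations up to $d=128$.

At $\beta=1.08$ the threshold is nearly optimal. Here $\lambda_+>3.89$, so for $0\le\varepsilon\le0.74$ the transverse multiplier $(1-\varepsilon)\lambda_+$ exceeds one, a change of stability noted in Ref.~\onlinecite{haerter}. The stable manifolds then have Hausdorff dimension $N\le d-2$. If Eq.~(\ref{eq:main}) held, $\partial B_k$ would be a closed set of that dimension separating $A_k$ from $Q_k$. No closed set of dimension at most $d-2$ disconnects $\mathbb R^d$ \cite{hurewicz}. The formula is therefore false for $0\le\varepsilon\le0.74$.

\section{Conclusions}
\label{sec:disc}

The directed Wada cascade of the matryoshka map holds on the whole boundary of every basin. Two facts produce it. Every orbit ends at an attractor, a saddle or the origin, which leaves only stable manifolds to form the boundaries. One rectangle is stretched across its own reduced copy, which carries each unstable manifold into all deeper basins. The classification tolerates vanishing errors, and this extends the result to synchronizing networks of any size.

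Several questions remain. We have not determined the exact dimension of $\Sigma$, the box dimension of a single boundary, or whether $Z$ has zero area. The chaotic nature of the attractors at $\beta=1.08$ is still a numerical observation. Our proof does not cover weakly coupled networks, nor the two non-invertible maps and the flow of Ref.~\onlinecite{haerter}.

\appendix

\section{Elementary estimates}

For $y>0$ write $h(y)=y/2+\beta\,c(y)$, with $c(y)=-y\cos(\pi\ln y)$. Table~\ref{tab:c} lists the values of $c$ that we need. They follow from the Taylor series of the elementary functions. Since $h(y)$ is affine in $\beta$, a bound at fixed $y$ needs checking only at the ends of a parameter interval.

\begin{table}[h]
\caption{Values of $c(y)$, with error below $2\times10^{-4}$.}
\label{tab:c}
\begin{ruledtabular}
\begin{tabular}{lr lr lr}
$y$ & $c$ & $y$ & $c$ & $y$ & $c$\\
\hline
1.7 & 0.1633 & 2.8 & 2.7879 & 4.25 & 0.7054\\
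1.8 & 0.4902 & 3 & 2.8572 & 4.32 & 0.4976\\
2.11 & 1.4764 & 3.4 & 2.5939 & 4.4 & 0.2541\\
2.2 & 1.7318 & 3.61 & 2.2685 & 5 & $-1.6854$\\
2.32 & 2.0385 & 4.2 & 0.8506 & 5.2 & $-2.3412$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Shape of the nonlinearity}

Let $K=\sqrt{1+\pi^2}\simeq3.29691$ and $\phi=\arctan(1/\pi)\simeq0.30817$. Then
\begin{equation}
h'(y)=\tfrac12+\beta K\sin(\pi\ln y-\phi),
\label{eq:hprime}
\end{equation}
so $|h'|<4.061$. The derivative has exactly two zeros in $[1,S]$. The first is a minimum of $h$ and lies below $e^{1/2}<1.7$, because $h'(1)<0<h'(e^{1/2})$. The second is the maximum, at $y_c=e^{1+\psi/\pi}$, where
\begin{equation*}
\psi=\phi+\arcsin\frac1{2\beta K},\qquad h_{\max}=y_c\bigl(\tfrac12+\beta\cos\psi\bigr).
\end{equation*}
For $\beta=0.8$, $1.02$ and $1.08$ we find, to within $10^{-4}$,
\begin{align*}
\psi&=0.4989,\ \ 0.4574,\ \ 0.4491,\\
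h_{\max}&=3.8313,\ \ 4.4497,\ \ 4.6191 .
\end{align*}
The angle $\psi$ is monotone in $\beta$, so $3.13<y_c<3.19$. The maximum increases with $\beta$ because $c(y_c)>0$. Also $h(1.7)>0$ and $h(5.2)>0.07$. This proves (a).

On $[1,S]$ we have $-0.58S\le h\le h_{\max}$. By scaling, $M(S)<4.62$ and $M(1)<0.626$. On $[1,1.7]$ the ratio $h(y)/y$ increases from at least $-0.58$ to less than $0.61$. This proves (b).

For $\beta=0.8$ and $3.2\le y\le3.52$, the angle $\pi\ln y-\phi-\pi$ lies in $(0,0.51)$. Equation~(\ref{eq:hprime}) gives $0.5-2.638\times0.51<h'<0.5$, and so $|h'|<0.85$, as used in Sec.~\ref{sec:examples}.

\subsection{Inequalities at the test points}

Property (d) is checked in Table~\ref{tab:d}. At all the points involved $c>0$, so upper bounds are taken at the right end of the parameter interval and lower bounds at the left end.

\begin{table}[h]
\caption{Verification of (d). Each entry compares a bound on the quantity with the required threshold.}
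\label{tab:d}
\begin{ruledtabular}
\begin{tabular}{lcc}
Quantity & $0.8\le\beta\le1.02$ & $1.02<\beta\le1.08$\\
\hline
$h(2.2)$ & $2.867<2.99$ & $2.971<2.99$\\
$h(2.8)$ & $4.244<4.44$ & $4.412<4.59$\\
$h_{\max}$ & $4.450<4.47$ & $4.6192<4.62$\\
$h(3.4)$ & $4.347<4.39$ & $4.502<4.51$\\
$h(q)$ & $2.689>2.66$ & $2.458>2.45$\\
$h(p)$ & $2.790>2.745$ & $2.560>2.55$\\
$h(w)$ & $2.780>2.745$ & $2.667>2.55$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The signs in (c) follow from $h(y)-1.1y=-y\,[0.6+\beta\cos(\pi\ln y)]$. Since $0.6/\beta>1/2$, we have $\sigma>e^{2/3}>1.94$. By (d), $h(p)>1.1p$, so $\sigma<p<\sigma'$. Differentiation gives $h'(\sigma)=1.1+\pi\sqrt{\beta^2-0.36}$.

For (e), $h(1)=\frac12-\beta<0$. In the other four inequalities the worst case is $\beta=0.8$, where Table~\ref{tab:c} gives $h(1.8)>1.291$, $h(3)>3.785$, $h(3.4)>3.774$ and $h(5)<1.152$.

\begin{thebibliography}{99}

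\bibitem{sornette} D. Sornette, ``Discrete-scale invariance and complex dimensions,'' Phys. Rep. \textbf{297}, 239 (1998).

\bibitem{karimov} A. Karimov, I. Babkin, V. Rybin, and D. Butusov, ``Matryoshka multistability: Coexistence of an infinite number of exactly self-similar nested attractors in a fractal phase space,'' Chaos Solitons Fractals \textbf{187}, 115412 (2024).

\bibitem{haerter} P. Haerter, R. L. Viana, M. A. F. Sanjuán, and I. L. Caldas, ``Directed Wada cascade in systems with discrete scale invariance,'' arXiv:2611.15848 (2026).

\bibitem{kennedy} J. Kennedy and J. A. Yorke, ``Basins of Wada,'' Physica D \textbf{51}, 213 (1991).

\bibitem{chiang} H.-D. Chiang, M. W. Hirsch, and F. F. Wu, ``Stability regions of nonlinear autonomous dynamical systems,'' IEEE Trans. Autom. Control \textbf{33}, 16 (1988).

\bibitem{dias} E. S. Dias, L. F. C. Alberto, F. M. Amaral, and H.-D. Chiang, ``Toward a comprehensive theory for stability regions of a class of nonlinear discrete dynamical systems,'' IEEE Trans. Autom. Control \textbf{66}, 4371 (2021).

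\bibitem{hayes} S. Hayes and C. Wolf, ``Diffeomorphisms with stable manifolds as basin boundaries,'' arXiv:1310.4032 (2013).

\bibitem{hubbard} J. H. Hubbard and R. W. Oberste-Vorth, ``H\'enon mappings in the complex domain II: Projective and inductive limits of polynomials,'' arXiv:math/9401224 (1994).

\bibitem{nusse} H. E. Nusse and J. A. Yorke, ``Wada basin boundaries and basin cells,'' Physica D \textbf{90}, 242 (1996).

\bibitem{papini} D. Papini and F. Zanolin, ``Fixed points, periodic points, and coin-tossing sequences for mappings defined on two-dimensional cells,'' Fixed Point Theory Appl. \textbf{2004}, 113 (2004).

\bibitem{palis} J. Palis, ``On Morse-Smale dynamical systems,'' Topology \textbf{8}, 385 (1969).

\bibitem{katok} A. Katok and B. Hasselblatt, \textit{Introduction to the Modern Theory of Dynamical Systems} (Cambridge University Press, 1995).

\bibitem{falconer} K. Falconer, \textit{Fractal Geometry: Mathematical Foundations and Applications}, 2nd ed. (Wiley, 2003), Chap.~7.

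\bibitem{seneta} E. Seneta, \textit{Non-negative Matrices and Markov Chains}, 2nd ed. (Springer, 1981).

\bibitem{hurewicz} W. Hurewicz and H. Wallman, \textit{Dimension Theory} (Princeton University Press, 1941), Chaps.~IV and VII.

\end{thebibliography}

\end{document}
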